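\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\n}{\mathfrak n}
\newcommand{\w}{\mathfrak w}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cO}{\mathcal O}
\newcommand{\Vt}{\widetilde V}
\newcommand{\Nt}{\widetilde N}
\newcommand{\Pt}{\widetilde P}
\newcommand{\Dt}{\widetilde D}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\cone}{cone}
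\DeclareMathOperator{\spn}{span}

\title{Projective structures on $\T^d$ of all ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the real projective structures on the $d$-torus for every $d$ and every rank, with or without compact factors. This extends the classification by Leitner and Riestenberg of the structures on $\T^4$ of rank $4$, and of rank $3$ without compact factors. We show that asphericity forces the faces of Benoist's bricks to have normal crossings, and that the bricks are then given by complete simplicial fans. In rank $d-1$ we obtain a closed formula for the number of bricks, and we show that two bricks give infinitely many structures with the same holonomy and pairwise non-isomorphic universal covers. On $\T^4$ we describe the structures of rank $2$ and those of rank $3$ with a compact factor, and we prove that no smaller rank occurs.
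\end{abstract}

\section{Introduction}

A projective structure on a $d$-manifold is an atlas with values in the sphere $\Sph^d$ of rays of $\R^{d+1}$ and with coordinate changes in $\mathrm{SL}^\pm(d+1,\R)$. Affine structures are a special case. The affine structures on $\T^2$ were found in \cite{NY74}, \cite{FA75}; see \cite{Gol22} for the projective ones and for general background.

The developing map of a projective torus can be far from a covering. Benoist \cite{Ben94}, \cite{Ben00} controls it by means of a maximal connected nilpotent group $N$ that virtually contains the holonomy. The universal cover of $N$ acts on that of the torus, and the closures of the open orbits are the \emph{bricks}. The smallest dimension of an orbit is the \emph{rank}. This leaves two problems: to find the bricks, and to decide how they fit together. Leitner and Riestenberg \cite{LR} solved both on $\T^4$ in rank $4$, and in rank $3$ when $N$ has no compact factor, by a computation for each of the seven groups $N$. They also treated rank $2$ on $\T^3$. Compact factors in rank $3$, lower ranks and higher dimensions were left aside. Here we solve both problems in general.

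\subsection*{All ranks}
The typical case is as follows. Let $A$ be a commutative real algebra of dimension $d+1$, let $\w\subset A$ be a subspace containing $1$, and put $Q=A/\w$. Each factor of $A$ of the form $\R[t]/(t^{n_j})$ gives a vector $v_j\in Q$, the class of $t^{n_j-1}$. A \emph{mosaic} is a cube complex whose edges are coloured by these factors. An edge of colour $j$ carries the vector $-v_j$ at both ends if $n_j$ is odd, and $v_j$ and $-v_j$ at its two ends if $n_j$ is even. At each vertex the vectors must form a complete simplicial fan in $Q$. The vertices will be the bricks. Besides the factors of an algebra, only one other kind of block can occur, which we call a \emph{pencil}. The precise definitions are in Section~\ref{sec:mosaics}.

\begin{theorem}\label{thm:main}
Let $d\ge1$. Every projective structure on a $d$-torus is isomorphic to the structure constructed in Proposition~\ref{prop:realize} from the following data:
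\begin{enumerate}
\item an adapted abelian subalgebra $\w$ of the Lie algebra $\n\subset\gl(d+1,\R)$ of a group $N$, with $p\ge0$ pencil blocks;
\item a contractible mosaic $C$ for $\w$, of dimension $q$;
\item a free abelian group $\Pi\subset\Z^p\times\Aut(C)$ acting cocompactly on $\R^p\times C$;
\item a lattice $\Gamma_0$ in the traceless part $\bb$ of $\w$, and a homomorphism $\mu$ from $\Pi$ to an abelian traceless subalgebra of $\n$ that commutes with $\w$.
\end{enumerate}
Conversely, all such data define a projective $d$-torus of rank $d-p-q$. The group $N$ and the developing pair determine $\w$, $C$, $\Pi$ and $\Gamma_0$, and they determine $\mu$ modulo $\operatorname{Hom}(\Pi,\Gamma_0)$.
\end{theorem}

There is no hypothesis on the holonomy, and no finite cover is needed. The main step is Proposition~\ref{prop:blocks}, which uses Smith theory and a deformation of the holonomy to exclude almost all degenerate orbits.

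Several ingredients are known. Propositions~\ref{prop:orbits} and \ref{prop:rank} and Lemma~\ref{lem:complete} are essentially Benoist's. Diagonal holonomy is studied in \cite{Ben00}, and we claim no novelty in that case. For diagonal actions, the fan criterion for properness is standard in toric geometry \cite{Bos01}, \cite{Pan24}. The link between abelian groups with an open orbit and commutative algebras appears in \cite{HT99}, \cite{RG}. Our use of Smith theory follows the classical study of actions on aspherical manifolds \cite{CR70}.

\subsection*{Rank $d-1$}
Here a mosaic is a word. Let $\lambda$ be a nonzero linear form on $A$ with $\lambda(1)=0$. Among the factors $\R[t]/(t^{n_j})$ of $A$, let $a$ be the number with $n_j$ even and $\lambda(t^{n_j-1})\ne0$. Let $k_\pm$ be the number with $n_j$ odd and $\pm\lambda(t^{n_j-1})<0$, those with $n_j\ge3$ being counted twice. Put
\begin{equation}\label{eq:beta}
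\beta=\begin{cases}(a+k_+)(a+k_-)&\text{if }k_+k_->0,\\ a^2&\text{if }k_+k_-=0.\end{cases}
\end{equation}

\begin{theorem}\label{thm:corank1}
A structure of rank $d-1$ on $\T^d$ either has one pencil block and a single brick, or has $\w=\ker\lambda$ for a pair $(A,\lambda)$ as above.
\begin{enumerate}
\item A pair $(A,\lambda)$ occurs if and only if $\beta>0$. Over each open $N$-orbit, exactly $\beta$ bricks then occur in tori.
\item If $\beta\ge2$, there are infinitely many structures with the same holonomy representation whose universal covers are pairwise non-isomorphic projective manifolds.
\item If $d$ is even, the pencil structures and those with $\beta=1$ are affine. This fails for every odd $d$.
\end{enumerate}
\end{theorem}

For $d=4$ and $N$ without compact factors, this recovers the brick counts of \cite[Theorem~4.1]{LR}. Part (2) is proved in \cite{LR} only for isomorphisms that normalize $N$.

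\subsection*{The torus $\T^4$}
Write $\R_2=\R[t]/(t^2)$.

\begin{theorem}\label{thm:T4}
Every projective structure on $\T^4$ has rank $2$, $3$ or $4$.
\begin{enumerate}
\item In rank $2$ there is no pencil, and $A$ is $\R^5$, $\R_2\times\R^3$ or $\R_2\times\R_2\times\R$. The subspaces $\w$ that occur are listed in Proposition~\ref{prop:rank2}.
\item In rank $3$ there are exactly two families in which $N$ has a compact factor. In the first, $A=\C\times\R_2\times\R$ and $\lambda(t)\ne0$. In the second, $A=\C\times\R^3$ and $\lambda$ takes both signs on the units of the three real factors.
\end{enumerate}
\end{theorem}

\begin{remark}
Two things are not settled here. When $q\ge2$, mosaics are characterized by a local rule, but we do not enumerate them. Also, every rank $r$ with $(d-1)/2\le r\le d$ occurs, and we prove that no other does when $d\le5$. In general we only prove $d<r+2^{r+1}$ (Proposition~\ref{prop:bound}).
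\end{remark}

\subsection*{Organization}
Section~\ref{sec:prelim} sets up Benoist's theory with compact factors allowed. Section~\ref{sec:bricks} identifies the bricks with fans and realizes mosaics by tori. Section~\ref{sec:class} proves Theorem~\ref{thm:main}. Section~\ref{sec:corank1} treats rank $d-1$, and Section~\ref{sec:T4} treats the possible ranks and $\T^4$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Generalities}

By a \emph{$d$-torus} we mean a closed aspherical smooth $d$-manifold $V$ with fundamental group $\Gamma\cong\Z^d$. For the ranks occurring in Theorems~\ref{thm:corank1} and \ref{thm:T4}, $V$ is diffeomorphic to $\T^d$ (Remark~\ref{rem:standard}).

Put $n=d+1$ and $E=\R^n$, and let $V$ have developing map $\Vt\to\Sph^d$ and holonomy $h$. Pulling back the bundle $E\setminus\{0\}\to\Sph^d$ gives a contractible $n$-manifold $M$, the \emph{cone} of $V$, and a local diffeomorphism $D\colon M\to E$. The group $\Lambda=\Gamma\times\Z$, with $\Z$ generated by the dilation $\exp(\mathrm{Id})$, acts freely, properly and cocompactly on $M$. The map $D$ is equivariant for the evident extension of $h$. A diffeomorphism $f$ of $M$ with $D\circ f=D$ and with a fixed point is the identity.

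Each $X\in\gl(E)$ pulls back to a vector field on $M$, and we call $X$ \emph{complete} if this field is complete. A Lie algebra of complete fields integrates to an action of the simply connected group \cite{Pal57}. We call $X$ a \emph{rotation} if $\ker X$ has codimension $2$ and $X$ is a complex structure on a complementary plane.

\begin{lemma}\label{lem:smith}
Let $D\colon M\to E$ be any local diffeomorphism equivariant under a linear representation of $\Lambda$.
\begin{enumerate}
\item No diffeomorphism of $M$ of prime order has a $\Lambda$-invariant fixed set.
\item If $X$ is a complete rotation and $\ker X$ is invariant under the holonomy, then $D(M)\cap\ker X=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f$ have prime order $\ell$. Its fixed set $M^f$ is a closed submanifold of dimension less than $n$. By Smith's theorem \cite[Ch.~III]{Bre72}, it has the $\mathbb F_\ell$-homology of a point. If it is $\Lambda$-invariant, then $H^n(\Lambda\backslash M^f;\mathbb F_\ell)=H^n(\Z^n;\mathbb F_\ell)\neq0$, which is impossible.

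(2) Otherwise the vector field has a zero. Its time $2\pi$ map then preserves $D$ and has a fixed point, so it is the identity. The time $\pi$ map is thus an involution with fixed set $D^{-1}(\ker X)$, contrary to (1).
\end{proof}

\subsection{Nilpotent groups and their orbits}

Decompose $E=\bigoplus_jE_j$ into \emph{blocks}. Each block is a real or a complex vector space, of dimension $n_j$ over its field, with a full flag $(E_{j,\ell})_{0\le\ell\le n_j}$. Let $N_j$ be the group generated by the unipotent maps preserving this flag and by the positive, respectively nonzero complex, scalars. Put $N=\prod N_j$, with Lie algebra $\n$ and universal cover $\Nt$. The groups $N\cap\mathrm{SL}(E)$ are those of \cite{Ben94}, and the complex blocks are their compact factors.

A \emph{sign change} is a map equal to $\pm1$ on each real block and to $1$ on each complex block. Let $N^\pm$ be the product of $N$ with the group of sign changes. The generalized weight space decomposition shows that every abelian subgroup of $\mathrm{GL}(E)$ lies in some $N^\pm$. We fix any $N$ with $h(\Lambda)\subset N^\pm$.

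In a real block, the $N_j$-orbits are $\{0\}$, of \emph{level} $0$, and the two components $S_j(\ell,\pm)$ of $E_{j,\ell}\setminus E_{j,\ell-1}$, of level $\ell$. In a complex block, $U_j=E_j\setminus E_{j,n_j-1}$ is an orbit. The \emph{star} $\St(F)$ of an orbit $F$ is the union of the orbits whose closure contains $F$. The star of $S_j(\ell,\pm)$ is the complement of the closure of $S_j(\ell,\mp)$, so it is open and contractible.

\begin{lemma}\label{lem:complete}
Every block diagonal $X$ that preserves the flags, and is complex linear on the complex blocks, is complete.
\end{lemma}

\begin{proof}
Let $\mathfrak s_k$ consist of those $X$ with $XE_{j,\ell}\subset E_{j,\ell-k}$ for all $j,\ell$. We use descending induction on $k$, so we may assume that $\exp\mathfrak s_{k+1}$ acts on $M$. Let $X\in\mathfrak s_k$. Its flow exists for $|t|<\epsilon$ on a compact set $Z$ with $\Lambda Z=M$. For $\gamma\in\Lambda$ we have $h(\gamma)^{-1}Xh(\gamma)=X+Y$ with $Y\in\mathfrak s_{k+1}$. Moreover $\exp t(X+Y)=g_t\exp tX$ for a path $g_t$ in $\exp\mathfrak s_{k+1}$. So the flow of $X+Y$ exists on $Z$ for $|t|<\epsilon$, and hence so does the flow of $X$ on $\gamma Z$. As $\epsilon$ is independent of $\gamma$, the field $X$ is complete.
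\end{proof}

In particular $\Nt$ acts on $M$. From now on, an \emph{orbit} is an orbit of $\Nt$. In a complex block, multiplication of the last coordinate by $i$ is a complete rotation, so by Lemma~\ref{lem:smith}(2) the $j$-component of $D(M)$ lies in $U_j$. Hence $D$ lifts to
\[
\Dt\colon M\to\widetilde E=\prod_{j\text{ real}}E_j\times\prod_{j\text{ complex}}\widetilde U_j .
\]
All orbits in $\widetilde E$ are contractible.

\begin{proposition}\label{prop:orbits}
The orbits in $M$ form a locally finite family. For each orbit $F$, the map $\Dt$ sends $F$ diffeomorphically onto an orbit, sends $\St(F)$ diffeomorphically onto $\St(\Dt F)$, and is injective on $\overline F$.
\end{proposition}

\begin{proof}
The map $F\to\Dt F$ is a covering of a contractible space, hence a diffeomorphism. A small convex box around a point of $\Dt F$ meets exactly the orbits of $\St(\Dt F)$, each in a connected set. So a small neighbourhood of a point of $F$ meets exactly one orbit over each of them. This gives local finiteness and the statement on stars. Suppose that $F_1,F_2\subset\overline F$ have the same image. The inverses of $\Dt$ on $\St(F_1)$ and $\St(F_2)$ agree on $\Dt F$, hence on $\Dt F_1$ by continuity. So $F_1=F_2$.
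\end{proof}

For $\gamma\in\Lambda$ there are a unique $\tilde h(\gamma)\in\Nt$ and a unique sign change $\kappa(\gamma)$ with $\Dt\circ\gamma=\tilde h(\gamma)\kappa(\gamma)\circ\Dt$. The diffeomorphism $\tau_\gamma=\tilde h(\gamma)^{-1}\gamma$ covers $\kappa(\gamma)$, so it commutes with $\Nt$. Both $\tilde h$ and $\tau$ are homomorphisms. Put
\[
\Lambda_0=\ker\tau=\Gamma_0\times\Z,\qquad \w=\spn\log\tilde h(\Lambda_0)\subset\n .
\]
The Lie algebra $\w$ is abelian, contains the identity and commutes with the holonomy. It acts on $M$ through $\exp\colon\n\to\Nt$. The \emph{rank} is $r=\dim\w-1$. We call the closed orbits in $M$ \emph{corners}, and the orbits of dimension $r+2$ \emph{ridges}.

\begin{proposition}\label{prop:rank}
\begin{enumerate}
\item The group $\Lambda/\Lambda_0$ is torsion free, and $\Lambda_0$ is the stabilizer of every orbit.
\item The map $\log\tilde h$ identifies $\Lambda_0$ with a lattice in $\w$. The action of $\w$ on $M$ is free and proper. It is cocompact on the closure of each orbit and simply transitive on each corner.
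\item The closure of a ridge contains exactly two corners, and any two corners are joined by a chain of ridges.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each $\tau_\gamma$ commutes with $\Lambda$, so it cannot have prime order by Lemma~\ref{lem:smith}(1). If $\gamma F=F$, then $\tau_\gamma^2$ preserves $F$ and $\Dt$. It therefore fixes $F$ pointwise, so $\tau_\gamma^2=1$ and $\tau_\gamma=1$.

(2) The action of $\Lambda_0\otimes\R$ through $\w$ extends the proper action of the lattice $\Lambda_0$. Hence it is proper, and so free. Thus $\Lambda_0\otimes\R=\w$. The translates $\gamma\overline F$, $\gamma\in\Lambda/\Lambda_0$, form a locally finite family and $\Lambda$ is cocompact, so $\Lambda_0\backslash\overline F$ is compact. For a corner $F$, the quotient $\w\backslash F$ is a closed contractible manifold, hence a point.

(3) The manifold $\w\backslash M$ is a locally finite union of ``cells'' $\w\backslash F$. Each is a contractible manifold with compact closure, and its frontier is a union of cells of smaller dimension. The $0$-cells are the corners and the $1$-cells are the ridges. Each end of a $1$-cell converges to a corner. The two corners are distinct, because a small affine slice transverse to a corner meets a ridge in a single half-interval. A cell of dimension $k\ge2$ has one end, so its frontier is nonempty and connected. Hence removing the $k$-cells from the $k$-skeleton cannot disconnect it. By descending induction, the $1$-skeleton is connected.
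\end{proof}

So $r$ is both the rank of $\Gamma_0$ and the smallest dimension of an orbit in $\Vt$, in agreement with \cite{Ben00}, \cite{LR}. As there, it depends on the choice of $N$.

\section{Bricks and Their Gluings}\label{sec:bricks}

In this section $\w$ denotes any abelian subalgebra of $\n$ containing the identity.

\subsection{Mosaics}\label{sec:mosaics}

We consider three kinds of blocks.
\begin{itemize}
\item A \emph{Jordan block} is a real block identified with $A_j=\R[t_j]/(t_j^{n_j})$ and its flag of ideals, on which $\w$ acts by multiplications. It is \emph{even} or \emph{odd} according to the parity of $n_j$.
\item An \emph{inert block} is a block identified with any other local commutative algebra $A_j$, with a flag of ideals, on which $\w$ acts by multiplications. The ground field and the residue field are both $\R$ for a real block, and both $\C$ for a complex block.
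\item A \emph{pencil block} is a real block with $n_j\ge3$ such that $\w$ acts by scalars on the plane $E_j/E_j''$, where $E_j''=E_{j,n_j-2}$.
\end{itemize}
Suppose that every block is of one of these kinds, and that $p$ of them are pencils. Let $A_J$ be the product of the Jordan blocks, and put
\[
P=\prod_{\text{inert}}\exp(A_j)\times\prod_{\text{pencil}}(E_j\setminus E_j'') .
\]
The polar angles in the planes $E_j/E_j''$, measured from $E_{j,n_j-1}$, define a $\w$-invariant map $\theta\colon\Pt\to\R^p$ on the universal cover, with contractible fibres. For $y\in P$ or $y\in\Pt$ we regard $(1,y)$ as a vector of $E$ and put
\[
E(y)=A_J\oplus\bigoplus_{\text{inert}}A_j\oplus\bigoplus_{\text{pencil}}(\R y_j+E_j''),\qquad Q_y=E(y)\big/\,\w\cdot(1,y).
\]

\begin{definition}
The algebra $\w$ is \emph{adapted} if every block is of one of the three kinds and $w\mapsto w\cdot(1,y)$ is injective on $\w$ for every $y\in P$. Then $Q_y$ has dimension $q=n-p-\dim\w$. For a Jordan block, $v_j\in Q_y$ denotes the class of $t_j^{n_j-1}$.
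\end{definition}

If $p=0$, then $E$ is the algebra $A=\prod A_j$, the subalgebra $\w$ is a subspace of $A$ containing $1$, and every $Q_y$ is identified with $A/\w$.

Suppose that $\w$ is adapted and transitive on the fibres of $\theta$. Transitivity is automatic if the $v_j$ span every $Q_y$, since the $\w$-orbits are then open in the fibres. The stabilizer of $y\in\Pt$ is connected, hence equal to $\w_y=\{w:wy=0\}$. It embeds in $A_J$, and
\begin{equation}\label{eq:Qy}
Q_y=A_J/\w_y .
\end{equation}

To a Jordan block, with elements $x_0+x_1t_j+\cdots$, we attach a graph $G_j$. Its two vertices $\varepsilon_j=\pm1$ stand for the open orbits $\{\varepsilon_jx_0>0\}$. If $n_j\ge2$, they are joined by two edges $\delta=\pm1$, which stand for the orbits $\{x_0=0,\ \delta x_1>0\}$. If $n_j=1$, they are joined by one edge, which stands for $\{0\}$. Let $G=\prod G_j$. Its cubes correspond to the $N$-orbits in
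\[
A_J'=\{x\in A_J:\ x_j\notin t_j^2A_j\text{ whenever }n_j\ge2\},
\]
and the faces of a cube correspond to the orbits in its star. An edge of $G$ in the direction of $G_j$ has \emph{colour} $j$. To a half-edge $e$ of colour $j$ and label $\delta$, at a vertex $\varepsilon=(\varepsilon_j)$, we assign
\begin{equation}\label{eq:u}
u(e)=\begin{cases}-v_j&\text{if $n_j$ is odd,}\\ \varepsilon_j\delta\,v_j&\text{if $n_j$ is even.}\end{cases}
\end{equation}
Sign changes act on $G$ and preserve $u$.

Let $K$ be a subcomplex of the link of a vertex of $G$. Its simplices are sets $I$ of half-edges, the empty set included. We call $K$ a \emph{complete fan} in $Q$ if every vector of $Q$ can be written in exactly one way as $\sum a_eu(e)$, with $a_e\ge0$ and with support a simplex of $K$.

\begin{definition}
A \emph{mosaic} for $\w$ is a connected cube complex $C$ with a map $\varphi\colon C\to G$ such that:
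\begin{enumerate}
\item $\varphi$ maps cubes isomorphically onto cubes and is injective on the link of each vertex;
\item the link of each vertex is a complete fan in $Q_y$, for every $y\in P$.
\end{enumerate}
We write $\Aut(C)$ for the group of automorphisms of $C$ that cover a sign change of $G$.
\end{definition}

The links are spheres, so $C$ is a $q$-manifold.

\begin{example}
Let $A=\R_2^3$, and let $\w$ be spanned by the three idempotents and $t_1+t_2+t_3$. Then $Q$ is a plane and $v_1+v_2+v_3=0$. A tiling of $Q$ by lozenges with sides $v_j$ lifts to the cubical lattice $\R^3$, which is the universal cover of $G$. So it is a mosaic, and every periodic lozenge tiling gives structures of rank $3$ on $\T^5$.
\end{example}

\begin{example}
Let $E=\C\oplus\R^2$, viewed as a single real block with $E''=\C$. Let $\w$ be spanned by the identity and the maps $(z,x_1,x_2)\mapsto(\zeta(x_1+ix_2),0,0)$ with $\zeta\in\C$. This is a pencil block with $q=0$, and it gives structures of rank $2$ on $\T^3$.
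\end{example}

\subsection{Bricks are fans}

Fix a vertex $\varepsilon$ of $G$, viewed also as a unit of $A_J$, and a subcomplex $K$ of its link. Let $\cO_K\subset A_J'$ be the union of the orbits corresponding to the simplices of $K$. It contains the open orbit $\varepsilon\exp(A_J)$ as a dense subset.

\begin{proposition}\label{prop:fans}
Let $L\subset A_J$ be a subspace and $Q=A_J/L$. Then $\exp L$ acts properly and cocompactly on $\cO_K$ if and only if $K$ is a complete fan in $Q$. In that case:
\begin{enumerate}
\item if $L_k\to L$ in the Grassmannian, $w_k\in L_k$, and both $x_k$ and $\exp(w_k)x_k$ converge in $\cO_K$, then $(w_k)$ is bounded;
\item $\cO_K=\exp(L)Z_K$ for a compact set $Z_K$ that does not depend on $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: coordinates near a face.} For a half-edge $e$ of colour $j$ put $\eta=\varepsilon_j\delta$, or $\eta=1$ if $n_j=1$. For $0\le s\le1$ let $f_e(s)\in A_J$ have $j$-component $(s+\eta t_j)/(1+\eta t_j)$ and all other components $1$. The orbit of a simplex $I$ is $x_I\exp(A_J)$, where $x_I=\varepsilon\prod_{e\in I}f_e(0)$. The map $(s,b)\mapsto\varepsilon\prod_{e\in I}f_e(s_e)\exp b$ is a submersion along $s=0$. So a sequence in $\cO_K$ converging to a point of this orbit is eventually of the form
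\begin{equation}\label{eq:local}
\varepsilon\prod_{e\in I}f_e(s_{e,k})\exp b_k,\qquad 0\le s_{e,k}\to0,\quad (b_k)\text{ bounded}.
\end{equation}
For $s>0$ put $\rho=\int_s^1\xi^{-n_j}d\xi\in[0,\infty)$ and $\psi_e(\rho)=\log f_e(s)$. Then $\psi_e(0)=0$, and
\begin{equation}\label{eq:psi}
\psi_e'(\rho)=-\frac{s^{n_j}}{s+\eta t_j}\ \longrightarrow\ U_e:=-(-\eta)^{n_j-1}t_j^{n_j-1}\qquad(\rho\to\infty).
\end{equation}
The class of $U_e$ in $Q$ is $u(e)$. We write $\bar\psi_e$ for $\psi_e$ modulo $L$.

\emph{Step 2: a fan gives properness.} Let $K$ be a complete fan. We prove (1), which implies properness. After a small perturbation, the $x_k$ lie in the open orbit. Let the two limits lie in the orbits of $I$ and $I'$. By \eqref{eq:local},
\[
w_k=\sum_{e\in I'}\psi_e(\rho'_{e,k})-\sum_{e\in I}\psi_e(\rho_{e,k})+O(1),
\]
where all the parameters tend to $\infty$. Put $a_{e,k}=\rho'_{e,k}-\rho_{e,k}$, reading an absent parameter as $0$. By \eqref{eq:psi},
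\[
w_k=\sum_{e\in I\cup I'}a_{e,k}\,(U_e+o(1))+O(1).
\]
If the $a_{e,k}$ are unbounded, we divide by their norm and pass to a limit. This gives a relation $\sum a_eu(e)=0$ with $a\ne0$. The positive part of $a$ is supported in $I'$ and the negative part in $I$, contrary to uniqueness in the definition of a fan. So $(w_k)$ is bounded.

\emph{Step 3: a fan gives cocompactness.} Define $\Phi\colon Q\to Q$ by $\Phi(\sum a_eu(e))=\sum\bar\psi_e(a_e)$, using the expansion in the fan. It is continuous, and $\Phi(z)=z+o(|z|)$ by \eqref{eq:psi}. So it is onto, by Brouwer's theorem. Let $Z_K$ be the compact set of all $\varepsilon\prod_{e\in I}f_e(s_e)$ with $I\in K$ and $s_e\in[0,1]$. Then $\exp(L)Z_K$ contains the open orbit. It is closed by properness, so it equals $\cO_K$.

\emph{Step 4: the converse; the cones cover.} Now assume that the action is proper and cocompact. The stabilizer of $x_I$ is the vector space $L\cap\spn\{U_e:e\in I\}$, which must be zero. So $u(I)$ is linearly independent for each $I\in K$.

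Let $I\in K$, and let $z\in Q$ have a lift $b\in A_J$. By cocompactness there are $R_k\to\infty$ and $w_k\in L$ such that $x_I\exp(R_kb+w_k)$ converges in $\cO_K$. The limit lies in the orbit of some $I'\supset I$. Apply \eqref{eq:local}, in which $s_{e,k}=0$ exactly for $e\in I$. The annihilator of $x_I$ is spanned by the $U_e$ with $e\in I$, so
\[
R_kz\equiv\sum_{e\in I'\setminus I}\rho_{e,k}(u(e)+o(1))+O(1)\pmod{\spn u(I)}.
\]
By independence $\rho_{e,k}=O(R_k)$. Dividing by $R_k$ gives $z\in\spn u(I)+\cone u(I'\setminus I)$. Three facts follow. The maximal simplices give bases of $Q$. Their cones cover $Q$ (take $I=\emptyset$). The cones of the maximal simplices containing $I$ cover a neighbourhood of each point in the relative interior of $\cone u(I)$.

\emph{Step 5: the cones do not overlap.} Suppose that $z$ is interior to the cones of two maximal simplices $I\ne I'$. As $R\to\infty$, the maps $a\mapsto R^{-1}\sum_{e\in I}\bar\psi_e(Ra_e)$ converge locally uniformly to the isomorphism $a\mapsto\sum a_eu(e)$. By Brouwer's theorem, $Rz=\sum_{e\in I}\bar\psi_e(\rho_e)$ for large $R$, with all $\rho_e\to\infty$. The same holds for $I'$. We obtain pairs of points in a common $L$-orbit converging to $x_I$ and $x_{I'}$. By properness $x_I$ and $x_{I'}$ lie in one $L$-orbit, which is false.

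Finally, let $z$ lie in the relative interior of $\cone u(I)$, and also in $\cone u(I')$ with $I'$ maximal. By Step~4, the interior of $\cone u(I')$ meets the interior of the cone of a maximal simplex containing $I$. Hence $I'\supset I$. So any two expansions of $z$ are expansions in a common basis, and they coincide.
\end{proof}

\begin{remark}
When $Q$ is a line, $\log x\bmod L$ is an invariant function in the sense of \cite{LR}. Odd and even edges are the constant and alternating faces of that paper. For local algebras, the same function defines the hypersurfaces studied in \cite{AS11}.
\end{remark}

\subsection{Realizing mosaics}

Let $\varphi\colon C\to G$ satisfy condition (1) in the definition of a mosaic. For each cube $\sigma$ of $C$, take a copy $\St(\sigma)$ of the star of the orbit $\varphi(\sigma)$. For each face $\sigma'$ of $\sigma$, glue $\St(\sigma')$ to the corresponding open subset of $\St(\sigma)$. The resulting space $M_C$ has a local homeomorphism to $A_J'$ and an action of $N$, with one orbit for each cube. The closure of the open orbit of a vertex with link $K$ is a copy of $\cO_K$.

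\begin{lemma}\label{lem:MC}
The space $M_C$ is a manifold homotopy equivalent to $C$.
\end{lemma}

\begin{proof}
Distinct cubes with the same image in $G$ have no common vertex, so their stars are disjoint. Hence $M_C$ is Hausdorff. Give the set of cubes the topology with basis the sets of faces of a cube. This space is weakly equivalent to the barycentric subdivision of $C$ \cite[Theorem~2]{McC66}. The map sending a point of $M_C$ to its cube is continuous, and the preimage $\St(\sigma)$ of each basic open set is contractible. So it is a weak equivalence \cite[Theorem~6]{McC66}.
\end{proof}

The group $\Z^p$ acts on $\Pt$: the $j$-th generator lifts $-1$ on the $j$-th pencil block and adds $\pi$ to $\theta_j$. Thus $\Z^p\times\Aut(C)$ acts on $\Pt\times M_C$, commuting with $\Nt$ and covering sign changes. It permutes the orbits in the same way as it permutes the cubes of $\R^p\times C$.

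\begin{proposition}\label{prop:realize}
Given data as in Theorem~\ref{thm:main}, let $M=\Pt\times M_C$, with its natural map $D$ to $E$. Let $\Gamma=\Gamma_0\times\Pi$ act on $M$ by
\[
(w,g)\longmapsto\exp(w+\mu(g))\circ g .
\]
Then $V=\Gamma\backslash M/\R_{>0}$ is a projective $d$-torus of rank $d-p-q$.
\end{proposition}

\begin{proof}
\emph{Step 1: $\w$ acts properly.} The $v_j$ span each $Q_y$, so \eqref{eq:Qy} applies. Suppose that $(y_k,x_k)$ and $\exp(w_k)(y_k,x_k)$ converge in $M$, with $y_k\to y$. Since $\w$ is transitive on the fibres of $\theta$, the map $(b,y)\mapsto(y,\exp(b)y)$ is a submersion onto the set of pairs in a common fibre. So there is a convergent sequence $b_k\in\w$ with $w_k-b_k\in\w_{y_k}$. The sets $\cO_K$ form a locally finite closed invariant cover of $M_C$. After passing to a subsequence, $x_k$ and $\exp(w_k-b_k)x_k$ converge in one of them. As $\w_{y_k}\to\w_y$, Proposition~\ref{prop:fans}(1) shows that $w_k-b_k$ is bounded.

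\emph{Step 2: $\w$ is cocompact on each brick.} A brick is the product of a set $\cO_K$ with the part of $\Pt$ over a compact box of $\R^p$. Take a section of $\theta$ over the box. By Proposition~\ref{prop:fans}(2), the product of its image with $Z_K$ meets every $\w$-orbit in the brick.

\emph{Step 3: the deck group.} An element of $\Pi$ that preserves a cube has a power fixing a vertex and covering the identity of $G$. That power is trivial, so the element is trivial. Thus $\Pi$ acts freely on the cubes of the contractible manifold $\R^p\times C$, with finitely many classes, and $\Pi\cong\Z^{p+q}$. Since $\Nt$ preserves each orbit, a compact subset of $M$ meets its translate by $(w,g)$ for only finitely many $g$. Together with Steps~1 and 2, this shows that $\Gamma\times\R_{>0}$ acts properly and cocompactly on $M$, and so freely. By Lemma~\ref{lem:MC}, $M/\R_{>0}$ is contractible, and $D$ induces its developing map. Finally $\Gamma_0$, the stabilizer of each orbit, has rank $\dim\w-1=d-p-q$. So $\Gamma\cong\Z^d$.
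\end{proof}

\begin{remark}\label{rem:standard}
The compact group $\bb/\Gamma_0$ acts freely on $V$. If $p+q\le2$, the quotient is a point, a circle or a $2$-torus. The bundle is trivial because $\Gamma$ is abelian, so $V$ is diffeomorphic to $\T^d$.
\end{remark}

\section{The Classification}\label{sec:class}

Let $V$ be a projective torus, with the notation of Section~\ref{sec:prelim}.

\subsection{The blocks of a torus}

\begin{proposition}\label{prop:blocks}
Every block is a Jordan, an inert or a pencil block for $\w$, and $D(M)\subset A_J'\times P$. In a pencil block every corner has level $n_j-1$, and the rotation of the last two coordinates is complete.
\end{proposition}

\begin{proof}
Fix a block $E_j$, and let $A_j$ be the commutative local algebra generated by the restriction of $\w$ to it. We use two facts. First, every orbit has a corner in its closure. Second, $\w$ is transitive on each corner, so the span of the $j$-component of a corner is a cyclic $A_j$-module, generated by any point of that component.

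\emph{Step 1: the block is complex, or some corner has level $n_j$.} Then $E_j$ is a cyclic module, and we identify it with $A_j$. If the block is complex, or if all corners have level $n_j$, the $j$-component of $D(M)$ lies in a single open orbit. Choosing the generator in that orbit, we obtain a Jordan or an inert block as required.

Otherwise some corner has smaller level. The levels of the two corners of a ridge differ by at most $1$. By Proposition~\ref{prop:rank}(3), some corner has level $n_j-1$. So the maximal ideal of $A_j$ is principal, and $A_j=\R[t]/(t^{n_j})$. We show in Step~3 that $D(M)$ avoids $t^2A_j$ when $n_j\ge2$.

\emph{Step 2: the block is real, and the largest level $b$ of a corner is less than $n_j$.} Write orbits of $\widetilde E$ as $S\times o$, with $S\subset E_j$ and $o$ an orbit in the product of the other factors.

Consider a ridge of level $b+1$. Each of its two corners arises by lowering the level by one in a single block, and by maximality of $b$ this must be the block $j$. The corners have distinct images by Proposition~\ref{prop:orbits}. So they lie over $S_j(b,+)\times o$ and $S_j(b,-)\times o$. Such a ridge exists in the star of any corner of level $b$, and hence $b\ge1$.

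We claim that the closure of any orbit $F$ of level greater than $b$, lying over $S\times o$, contains orbits over both $S_j(b,\pm)\times o$. Take a corner $F_0\subset\overline F$. If its level is less than $b$, both orbits are found in $\St(F_0)$. If its level is $b$, then $\St(F_0)$ contains a ridge of level $b+1$ inside $\overline F$. The two orbits are then found in the stars of the two corners of this ridge. This proves the claim.

Now fix a point $x'$ in the product of the other factors, lying in an orbit $o$. We show that
\begin{equation}\label{eq:cover}
\Dt^{-1}\bigl((E_j\setminus E_{j,b-1})\times\{x'\}\bigr)\longrightarrow E_j\setminus E_{j,b-1}
\end{equation}
is a covering. The target is the union of the two open sets $\St(S_j(b,\pm))$. By the claim, a point lying over $\St(S_j(b,+))\times\{x'\}$ belongs to the star of an orbit over $S_j(b,+)\times o$. By Proposition~\ref{prop:orbits} these stars are disjoint, and each is mapped diffeomorphically onto its image. So $\St(S_j(b,+))$ is evenly covered, and likewise for the other sign.

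Let $X$ be the rotation of the last two coordinates of $E_j$. It vanishes on $E_j''=E_{j,n_j-2}$, which contains $E_{j,b-1}$. Its flow therefore preserves $E_j\setminus E_{j,b-1}$ and lifts through \eqref{eq:cover}, and it fixes all points of level less than $b$. So $X$ is complete. By Lemma~\ref{lem:smith}(2), the $j$-component of $D(M)$ avoids $E_j''$. Hence all corners have level $n_j-1$.

If $n_j=2$, then $E_j$ is a Jordan block, since $N_j\subset\R[t]/(t^2)$. If $n_j\ge3$ and $\w$ acts by scalars on $E_j/E_j''$, it is a pencil block. In the remaining case, the submodule generated by a vector outside $E_{j,n_j-1}$ contains a point of $E_{j,n_j-1}\setminus E_j''$, and such a point generates $E_{j,n_j-1}$. So $E_j$ is cyclic with principal maximal ideal, and it is a Jordan block with $E_j''=t^2A_j$.

\emph{Step 3: deforming a Jordan block.} Let $A_j=\R[t]/(t^{n_j})$ be as in Step~1, with $n_j\ge2$. The holonomy commutes with $A_j$, so $h(\gamma)$ acts on $E_j$ as $\pm\exp f_\gamma(t)$. Here $f_\gamma$ is a polynomial of degree less than $n_j$, additive in $\gamma$. Using the basis $1,t,\dots,t^{n_j-1}$, identify $E_j$ with
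\[
A_j^s=\R[t]\big/\bigl(t^{n_j-2}(t^2+s^2)\bigr).
\]
Let $h_s(\gamma)$ act on $E_j$ as multiplication by $\pm\exp f_\gamma(t)$ in $A_j^s$, and as $h(\gamma)$ on the other blocks. This is a continuous family of representations with $h_0=h$. By the Ehresmann--Thurston theorem \cite[\S I.1.7]{CEG87} for the closed manifold $\Lambda\backslash M$, for small $s$ there are $h_s$-equivariant local diffeomorphisms $D_s\colon M\to E$ that converge to $D$ in the $C^1$ topology on compact sets.

For $s\ne0$ we have $A_j^s\cong\C\times\R[t]/(t^{n_j-2})$. Let $X_s$ be multiplication by $(i,0)$ on $E_j$, and zero on the other blocks. This rotation commutes with $h_s$, so it descends to $\Lambda\backslash M$ and is complete. By Lemma~\ref{lem:smith}(2), $D_s(M)$ avoids $\ker X_s$. As $s\to0$, the subspace $\ker X_s$ converges to $\{x:x_j\in t^2A_j\}$. Each point of $D(M)$ has a neighbourhood contained in $D_s(M)$ for all small $s$. So $D(M)$ avoids this limit.
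\end{proof}

\subsection{The mosaic of a torus}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The converse is Proposition~\ref{prop:realize}. It remains to find the data of a given torus.

\emph{Step 1: splitting.} Lift the $P$-component of $D$ to a map $M\to\Pt$. The Lie algebras of the $N_j$ for the inert and pencil blocks, together with the rotations of Proposition~\ref{prop:blocks}, give complete vector fields. These fields span the tangent spaces of $P$ and leave the $A_J$-component of $D$ unchanged. Their flows therefore make $M\to\Pt$ a flat bundle. Since $\Pt$ is simply connected, $M=\Pt\times M'$, where $M'$ is contractible and has a local diffeomorphism to $A_J'$. The group $\Nt$ acts diagonally.

\emph{Step 2: the complex.} Assign to each orbit $F\subset M'$ a copy of the cube of $G$ that corresponds to its image. Declare its faces to be the cubes of the orbits in $\St(F)$. By Proposition~\ref{prop:orbits}, this defines a cube complex $C\to G$ that is injective on links, and $M'=M_C$. By Lemma~\ref{lem:MC}, $C$ is contractible.

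\emph{Step 3: the fans.} If $w\cdot(1,y)=0$, then $w$ acts trivially on $\{y\}\times M_C$, so $w=0$. Thus $\w$ is adapted. A corner has the form $\theta^{-1}(\theta_0)\times F_0$. For every $\theta_1\in\R^p$, the set $\theta^{-1}(\theta_1)\times F_0$ is then a connected $\w$-invariant manifold of dimension $\dim\w$. The action on it is free, hence transitive. So $\w$ is transitive on the fibres of $\theta$, and \eqref{eq:Qy} applies.

Let $K$ be the link of a vertex of $C$, and let $y\in\Pt$. The set $\theta^{-1}(\theta(y))\times\cO_K$ is closed in a brick, so $\w$ acts on it properly and cocompactly. Hence $\w_y$ acts properly and cocompactly on $\cO_K$. By Proposition~\ref{prop:fans}, $K$ is a complete fan in $Q_y$.

\emph{Step 4: the deck group.} Each $\tau_\gamma$ covers a sign change of $\widetilde E$, so it respects the product $\Pt\times M_C$ and is given by an element of $\Z^p\times\Aut(C)$. By Proposition~\ref{prop:rank}(1), $\Pi=\tau(\Gamma)$ is free abelian. It is cocompact because there are finitely many orbits modulo $\Lambda$. Choose a splitting $\Gamma=\Gamma_0\times\Pi$ and put $\mu=\log\tilde h|_\Pi$. Then $\gamma=\tilde h(\gamma)\tau_\gamma$ is the action of Proposition~\ref{prop:realize}. The splitting was the only choice that affects the data, and changing it adds to $\mu$ a homomorphism $\Pi\to\Gamma_0$.
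\end{proof}

\section{Rank $d-1$ Structures on $\T^d$}\label{sec:corank1}

We begin with two facts that hold in every rank. Call a real block \emph{crossed} if $D(M)$ meets the hyperplane $\{x_j\in E_{j,n_j-1}\}$. The crossed blocks are the pencils and the colours of $C$.

\begin{lemma}\label{lem:affine}
A projective torus is affine if and only if some real block is not crossed.
\end{lemma}

\begin{proof}
An uncrossed real block gives an invariant hyperplane that $D(M)$ avoids. Conversely, let a linear form $f=\sum f_j$ be positive on $D(M)$. An open orbit is a product of cones, and each $f_j$ is nonnegative on the corresponding cone. So $f_j=0$ on complex blocks. On a real block with $f_j\ne0$, every open orbit in $D(M)$ has $j$-component $\{f_j>0\}$. Such a block is not crossed.
\end{proof}

\begin{proposition}\label{prop:finite}
Fix $N$, and let $V_1,V_2,\dots$ be projective tori with holonomy in $N^\pm$ whose universal covers are all isomorphic. Then for some $i\ne k$ there is a diffeomorphism $M_i\to M_k$ that commutes with the maps to $E$.
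\end{proposition}

\begin{proof}
There are diffeomorphisms $\phi_i\colon M_i\to M_1$ with $D_1\phi_i=g_iD_i$ and $g_i\in\mathrm{GL}(E)$. Let $\mathfrak g\subset\gl(E)$ be the Lie algebra of the group of diffeomorphisms of $M_1$ that cover linear maps. It consists of the complete elements. Let $\mathfrak t$ be the algebra of diagonal matrices in bases adapted to the flags, with complex entries on the complex blocks. It is a Cartan subalgebra of $\gl(E)$, and it is complete on each $M_i$ by Lemma~\ref{lem:complete}. So each $g_i\mathfrak tg_i^{-1}$ is a Cartan subalgebra of $\mathfrak g$.

A real Lie algebra has finitely many Cartan subalgebras up to inner automorphisms, since each component of its set of regular elements gives a single class \cite[Ch.~VII, \S3]{Bou}. After composing the $\phi_i$ with automorphisms of $M_1$ and passing to a subsequence, all the $g_i\mathfrak tg_i^{-1}$ are equal. The normalizer of $\mathfrak t$ in $\mathrm{GL}(E)$ is algebraic with identity component $\exp\mathfrak t$, so it has finitely many cosets of $\exp\mathfrak t$. Hence $g_k^{-1}g_i=\exp X$ for some $i\ne k$ and some $X\in\mathfrak t$. Compose $\phi_k^{-1}\phi_i$ with the time $-1$ map of $X$.
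\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corank1}]
By Theorem~\ref{thm:main}, $p+q=1$. If $p=1$, then $C$ is a point and there is one brick over each open orbit that occurs. If $p=0$, then $E=A$ and $\w=\ker\lambda$. We identify $Q$ with $\R$ by means of $\lambda$.

(1) A contractible mosaic is now a bi-infinite edge path in $G$ such that, at each vertex, one of its half-edges has $u>0$ and the other has $u<0$. It admits a group $\Pi$ if and only if it is periodic. By \eqref{eq:u}, each vertex of $G$ has $a+k_+$ positive and $a+k_-$ negative half-edges.

Call the sign of the half-edge by which the path leaves a vertex its \emph{direction} there. An even edge has opposite signs at its two ends, so it preserves the direction. An odd edge reverses it. Consecutive odd edges of the path therefore have opposite signs. If $k_+k_-=0$, a periodic path thus uses only even edges.

Now take a finite path obeying the rule, and assume that it uses only even edges if $k_+k_-=0$. By appending at most one odd edge, we can make its final direction equal to its initial one. Let $\kappa$ be the sign change taking its first vertex to its last. The path followed by its image under $\kappa$ is closed, and may be repeated indefinitely. So every pair of usable half-edges of opposite signs occurs in a periodic path. The number of these pairs at a vertex is \eqref{eq:beta}.

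(2) If $\beta\ge2$, there are two usable half-edges of the same sign at a vertex. They extend to closed paths $c_1,c_2$ as above, with different first edges. The infinite words $(c_1^mc_2)^\infty$, $m\ge1$, are pairwise distinct. A periodic path has only finitely many shifts and reversals, so these words give infinitely many mosaics that are pairwise non-isomorphic over $G$. Realize them with the same $\Gamma_0$, with $\Pi$ generated by a full period, and with $\mu=0$. The holonomy representations then agree. A diffeomorphism of cones commuting with the maps to $E$ induces an isomorphism of mosaics over $G$. By Proposition~\ref{prop:finite}, only finitely many of our tori can have a given universal cover.

(3) If $\beta=1$, the crossed blocks are either one even block or two blocks of size $1$. If $p=1$, only the pencil block $E_j$ is crossed, and we claim that $n_j$ is even. Let $\mathfrak u\subset\w$ consist of the elements that are nilpotent on $E_j$ and zero on the other blocks. Since $q=0$, the map $\mathfrak u\to E_j''$, $w\mapsto wy_j$, is an isomorphism for every $y_j$ in the connected set $E_j\setminus E_j''$. Its determinant is homogeneous of degree $n_j-2$ in $y_j$ and has constant sign, which proves the claim.

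So in all these cases the crossed blocks have even total dimension. If $d+1$ is odd, some real block is not crossed, and Lemma~\ref{lem:affine} applies. If $d$ is odd, take $A=\R[t]/(t^{d+1})$ and let $\lambda$ be the coefficient of $t^d$. Then $\beta=1$, and the only block is crossed.
\end{proof}

\section{The Possible Ranks, and Structures on $\T^4$}\label{sec:T4}

Let $m$ be the number of odd colours of $C$ plus twice the number of even colours. Let $\mathcal R$ be the family of $m$ vectors consisting of $-v_j$ for each odd colour and $\pm v_j$ for each even colour. The half-edges at a vertex of $C$ correspond to distinct members of $\mathcal R$. We have $m\le n-3p$ and $n=p+q+r+1$, so
\begin{equation}\label{eq:m}
0\le m-q\le r+1-2p .
\end{equation}

\subsection{Bounds on the rank}

\begin{proposition}\label{prop:bound}
Every rank $r$ with $(d-1)/2\le r\le d$ occurs on a $d$-torus. Conversely, the rank always satisfies $d<r+2^{r+1}$, and $r=1$ implies $d\le3$.
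\end{proposition}

\begin{proof}
For existence, put $q=d-r$ and $A=\R_2^{\,q}\times\R^{d+1-2q}$. Let $\w$ be spanned by the idempotents, and let $C=\R^q$ be the universal cover of the product of the $q$ circles $G_j$.

For the bounds, fix $y$, and choose $z\in Q_y$ outside all proper subspaces spanned by the $v_j$. At each vertex $c$ of $C$ there is a unique maximal simplex $I(c)$ whose cone contains $z$. Let $S(c)$ be the cube spanned by the odd half-edges in $I(c)$. Crossing an odd edge of the cube of $I(c)$ changes none of its vectors. So $S(c')=S(c)$ for every vertex $c'$ of $S(c)$, and the cubes $S(c)$ partition the vertices of $C$. At most $m-q$ colours of $C$ are absent from $S(c)$.

The group $\Pi_0=\Pi\cap\Aut(C)\cong\Z^q$ acts freely and cocompactly on $C$, and permutes the cubes $S(c)$ freely. Choose a $\Pi_0$-equivariant map $f\colon C\to\R^q$ that is constant on each $S(c)$ and multi-affine on each cube. It induces a homotopy equivalence of closed $q$-manifolds, so it is onto. Hence $f(\sigma)$ has positive measure for some $q$-cube $\sigma$.

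Each $S(c)$ that meets $\sigma$ contains a face of $\sigma$ of codimension at most $m-q$. So $f$ takes at most $2^{m-q}$ values on the vertices of $\sigma$, and $q<2^{m-q}$. By \eqref{eq:m},
\[
d=r+p+q<r+p+2^{r+1-2p}\le r+2^{r+1}.
\]

For $r=1$ it remains to exclude $d=4$, which would force $p=0$, $q=3$ and $m=5$. The linear relations among the members of $\mathcal R$ then form a plane. For $u\in\mathcal R$ let $\chi_u$ be the linear form on this plane given by the coefficient of $u$. Since $\mathcal R$ positively spans $Q$, some relation has all its coefficients positive, so the $\chi_u$ lie in an open half-plane. Hence there are two independent forms $\chi_{u_1},\chi_{u_2}$ of which all the others are nonnegative combinations. The family $I_0=\mathcal R\setminus\{u_1,u_2\}$ is a basis of $Q$. Choose $z$ in the interior of its cone.

Suppose that $z$ is also a positive combination of a basis $I\subset\mathcal R$. Subtracting this expansion from the one in $I_0$ gives a relation on which $\chi_{u_1},\chi_{u_2}\le0$. So all its coefficients are $\le0$, which forces $I_0\subset I$. Therefore all the cubes $S(c)$ have the same colours, and $f|_\sigma$ is independent of the coordinates with these colours. At most $m-q=2$ coordinates remain, so $f(\sigma)$ has measure zero, a contradiction.
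\end{proof}

\subsection{Rank 2 on $\T^4$}

\begin{proposition}\label{prop:rank2}
A structure of rank $2$ on $\T^4$ has $p=0$. Its algebra $A$ is one of the three below, with the Jordan blocks numbered in the order written. A $3$-dimensional subspace $\w\subset A$ containing $1$ occurs if and only if the stated condition holds in the plane $Q=A/\w$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
$A$ & condition\\ \hline
$\R^5$ & the nonzero $v_j$ point in at least four different directions\\
$\R_2\times\R^3$ & $v_1\ne0$, and two of $v_2,v_3,v_4$ lie strictly on opposite sides of $\R v_1$\\
$\R_2\times\R_2\times\R$ & $v_1$ and $v_2$ are linearly independent
\end{tabular}
\end{center}
The mosaics are quadrangulations of the plane with vertices of degree $3$, $4$ or $5$.
\end{proposition}

\begin{proof}
Here $p+q=2$. By \eqref{eq:m}, $p\le1$. If $p=1$, then $q=1$ and $m=2$, and the pencil block has dimension $3$. Thus $\dim\w=3$. Let $y$ range over $P=E_j\setminus E_j''$, which is connected and invariant under $-1$. Fix a half-edge $e$ of $C$. Since $u(e)$ spans $Q_y$, the map $\w\to E(y)/\R U_e$ is an isomorphism for every $y$. The preimage of the line $E_j''$ is a line $\R w$ independent of $y$. Then $y\mapsto wy\in E_j''$ is an odd function that never vanishes, which is impossible. So $p=0$ and $q=2$.

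In a quadrangulation of the $2$-torus the average degree is $4$. So some vertex has degree at least $4$, and $4\le m\le5$. A Jordan block of size at least $3$, or an inert block, contributes to $m$ at least $2$ less than its real dimension. This leaves the three algebras in the table.

Consider a vertex of degree at least $4$. For $\R^5$, it gives four directions. For $\R_2\times\R^3$, it has an even half-edge, whose two neighbours in the fan lie strictly on opposite sides of $\R v_1$. For $\R_2\times\R_2\times\R$, it has three even half-edges with different directions. So the conditions are necessary.

For the converse we take $C$ to be a product of two periodic paths. Each path either winds around the circle $G_j$ of an even block, or alternates between two odd colours. In the third case we use both circles. In the second we use the circle and the two given odd colours. In the first case $\sum v_j=0$ and the $v_j$ span $Q$, so their directions cut the plane into angles less than $\pi$. If there are five directions, two adjacent angles have sum at most $4\pi/5$, and we discard the direction between them. Four directions forming a complete fan remain, and we use the two pairs of non-adjacent ones.
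\end{proof}

\subsection{Ranks 3 and 4 on $\T^4$}

\begin{proof}[Proof of Theorem~\ref{thm:T4}]
Proposition~\ref{prop:bound} gives $r\ge2$, and (1) is Proposition~\ref{prop:rank2}. For (2), a complex block leaves a real part of dimension $1$ or $3$. In rank $3$ a pencil block has even dimension at least $4$, by the proof of Theorem~\ref{thm:corank1}(3), so there is no room for one. The condition $\beta>0$ requires an even Jordan block with $\lambda(t^{n_j-1})\neq0$, or two odd ones on which $\lambda(t^{n_j-1})$ has opposite signs. This gives exactly the two families. The first has one brick, and the second has one or two.
\end{proof}

\begin{remark}
In rank $d$ we have $p=q=0$ and $\w=A$, so Theorem~\ref{thm:main} reduces to the known description by commutative algebras of dimension $d+1$. For $d=4$ there are $12$ local ones, by the list in \cite{dG}, while \cite[Theorem~1.2]{LR} has $11$ unipotent groups. The missing algebra is $\R[x,y]/(x^4,xy,y^2)$. The groups printed there as $N_{415}$ and $N_{416}$ differ only by a permutation of the coordinates. Replacing one of them by its transpose supplies the twelfth family.
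\end{remark}

\end{document}
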